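\documentclass[a4paper,12pt]{article}

\usepackage[intlimits]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pr}{\partial}
\newcommand{\dom}{\Omega}
\newcommand{\cl}{\overline{\Omega}}
\newcommand{\sig}{\Sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}

\title{An inverse problem for the porous medium equation\\ with an arbitrary absorption exponent\\ and a sharp time of observation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the three coefficients of $\epsilon\pr_tu-\nabla\cdot(\gamma\nabla u^m)+\lambda u^q=0$ from measurements on an arbitrarily small part of the boundary, for all $m>1$ and $q>0$, in dimension two or higher. If $q<m$, uniqueness holds for every time of observation. If $q=m$, it holds exactly up to an explicit gauge. If $q>m$ and $\lambda>0$, there is a critical time $T_*\in(0,\infty)$. Media whose critical times lie below the time of observation are distinguished by their data, and a medium whose critical time lies above it is never determined. The same threshold holds for every $q\geq1$ when the boundary values obey a prescribed bound, however small. This extends the theorem of C\^arstea, Ghosh and Uhlmann, which covers $m^{-1}<q<\sqrt m$ and uses arbitrarily large boundary values.
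\end{abstract}

\section{Introduction}

Throughout, $\dom\subset\R^n$, $n\geq2$, is a bounded connected open set with smooth boundary. We are concerned with the porous medium equation with absorption,
\begin{equation}\label{eq}
\left\{\begin{array}{l}\epsilon(x)\pr_t u-\nabla\cdot(\gamma(x)\nabla u^m)+\lambda(x)u^q=0\quad\text{in }(0,T)\times\dom,\\[5pt]
u(0,x)=0,\quad u^m|_{(0,T)\times\pr\dom}=f,\quad u\geq0.\end{array}\right.
\end{equation}
The exponents are known, and are subject only to
\[
m>1,\qquad q>0.
\]
By a \emph{triple} we mean $\fa=(\epsilon,\gamma,\lambda)\in C^\infty(\cl)^3$ with $\epsilon,\gamma>0$ and $\lambda\geq0$ on $\cl$.

In the classical interpretation $u$ is the density of a gas, see \cite{V}. The equation degenerates where $u=0$, so gas injected at the boundary advances with finite speed. The inverse problem asks whether $\fa$ can be found by injecting gas through an open set $\sig\subset\pr\dom$ and recording the flux through $\sig$ up to time $T$.

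The model for such questions is Calder\'on's problem \cite{Ca}. With full data it was solved in \cite{SU} for $n\geq3$ and in \cite{Na} for $n=2$. With data on an arbitrary open set it was solved in \cite{IUY} for $n=2$, and for $n\geq3$ in the recent preprint \cite{OA}. Other proofs, together with density theorems for products of solutions, are given in \cite{CFKU}, \cite{FK}. Elliptic equations with non-integer power nonlinearities are treated in \cite{LLST}.

For \eqref{eq}, uniqueness with $\lambda=0$, $\sig=\pr\dom$ and $T=\infty$ is due to C\^arstea, Ghosh and Nakamura \cite{CGN}. The work closest to ours is that of C\^arstea, Ghosh and Uhlmann \cite{CGU}. Assuming $m^{-1}<q<\sqrt m$, they recover $\fa$ for any $T>0$ when $\sig=\pr\dom$, and they recover $\epsilon,\lambda$ for any $\sig$ when $\gamma=1$. Their method is an expansion for boundary values tending to infinity. For $n\geq3$, the results of \cite{FK} now supply the linear ingredients needed to drop the condition $\gamma=1$ from that argument. This changes neither the range of $q$ nor the need for large data. Nonlocal versions of \eqref{eq} are studied in \cite{Li}, \cite{LZ}, and doubly nonlinear ones in \cite{CG}. We know of no earlier result for \eqref{eq} with $q\geq m$, or with bounded boundary values.

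Here we treat all $q>0$ and all amplitudes. Finite speed of propagation then becomes a real obstruction, and we identify the time at which it disappears.

\subsection{Existence of solutions}

We work with $v=u^m$, and write
\[
\alpha=\frac1m,\qquad p=\frac qm,\qquad L=-\nabla\cdot\gamma\nabla,\qquad d(x)=\operatorname{dist}(x,\pr\dom).
\]
The equation becomes
\begin{equation}\label{eq-v}
\epsilon\pr_tv^\alpha+Lv+\lambda v^p=0.
\end{equation}

\begin{dfn}
Let $D\subset\dom$ be open. A weak solution of \eqref{eq-v} in $(a,b)\times D$ is a bounded function $v\geq0$ with $v\in L^2(a,b;H^1(D))$ and $\pr_tv^\alpha\in L^2(a,b;H^{-1}(D))$ which satisfies \eqref{eq-v} in distributions. For subsolutions and supersolutions, $=$ is replaced by $\leq$ and $\geq$.
\end{dfn}

We always use the representative for which $t\mapsto v^\alpha(t)$ is weakly continuous in $L^2(D)$.

Let $\sig\subset\pr\dom$ be open and nonempty, and let $M\in(0,\infty]$. The set of \emph{inputs} $\F(\sig,M)$ consists of the smooth $f\geq0$ on $[0,\infty)\times\pr\dom$ with $\sup f<M$ which vanish for $t$ near $0$ and for $x$ outside a compact subset of $\sig$.

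\begin{thm}\label{thm-forward}
For every input $f$ and every $T>0$, equation \eqref{eq-v} has a unique weak solution $v_f$ in $(0,T)\times\dom$ with initial value $0$ and boundary value $f$. It satisfies $v_f\leq\sup f$, and $f_1\leq f_2$ implies $v_{f_1}\leq v_{f_2}$.
\end{thm}

This is standard. We recall the proof in section \ref{forward}, since \cite{CGU} states it for a smaller range of $q$. The flux $\Lambda_\fa(f)=\gamma\pr_\nu v_f$ is defined by
\begin{equation}\label{flux}
\la\Lambda_\fa(f),\varphi\ra=\int_0^T\!\!\int_\dom\left(\gamma\nabla v_f\cdot\nabla\Phi+\lambda v_f^p\Phi-\epsilon v_f^\alpha\pr_t\Phi\right)\dd x\dd t,\qquad\varphi\in C_c^\infty((0,T)\times\sig),
\end{equation}
where $\Phi$ is any $C^1$ extension of $\varphi$ vanishing near $t=0$ and $t=T$.

\subsection{Main results}

Two triples $\fa_j=(\epsilon_j,\gamma_j,\lambda_j)$ \emph{have the same $(\sig,T,M)$-data} if $\Lambda_{\fa_1}(f)=\Lambda_{\fa_2}(f)$ on $(0,T)\times\sig$ for all $f\in\F(\sig,M)$.

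When $q\neq m$, we call two triples \emph{$\sig$-equivalent} if they are equal. When $q=m$, we call them $\sig$-equivalent if
\begin{equation}\label{gauge}
\epsilon_2=\psi^{1+\frac1m}\epsilon_1,\qquad\gamma_2=\psi^2\gamma_1,\qquad\lambda_2=\psi^2\lambda_1-\psi\nabla\cdot(\gamma_1\nabla\psi)
\end{equation}
for some $\psi\in C^\infty(\cl)$, positive on $\cl$, with $\psi=1$ and $\pr_\nu\psi=0$ on $\sig$. This is a version of the Liouville transformation, whose role in linear diffusion problems is well known \cite{ArL}.

\begin{thm}\label{thm-any}
Let $0<q\leq m$ and $T>0$, and let $\sig\subset\pr\dom$ be open and nonempty. Two triples have the same $(\sig,T,\infty)$-data if and only if they are $\sig$-equivalent.
\end{thm}

If $q>m$ or $M<\infty$, the answer depends on $T$. Call an open set $O\subset\dom$ \emph{dry up to time $t$} if $v_f=0$ in $(0,t)\times O$ for all $f\in\F(\sig,M)$, and put
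\[
T_*(\fa)=T_*(\fa;\sig,M)=\sup\{t\geq0:\text{ some nonempty open set is dry up to time }t\}.
\]

\begin{thm}\label{thm-sharp}
Let $\sig$ be a nonempty open subset of $\pr\dom$ with Lipschitz, possibly empty, boundary. Assume one of the following:
\begin{itemize}
\item[(A)] $q>m$, $M=\infty$, and the triples considered have $\lambda>0$ on $\cl$;
\item[(B)] $q\geq1$ and $M<\infty$.
\end{itemize}
Then $T_*(\fa)>0$, and $T_*(\fa)<\infty$ if $q\geq m$. Moreover:
\begin{enumerate}
\item If $T>\max(T_*(\fa_1),T_*(\fa_2))$, then $\fa_1$ and $\fa_2$ have the same $(\sig,T,M)$-data if and only if they are $\sig$-equivalent.
\item If $T<T_*(\fa_1)$, there is a ball $B\subset\dom$ such that every triple which agrees with $\fa_1$ outside $B$ has the same $(\sig,T,M)$-data as $\fa_1$.
\end{enumerate}
\end{thm}

If $\lambda_1\not\equiv0$, then \eqref{gauge} produces new triples: take $\psi-1$ small and compactly supported in $\dom\cap\{\lambda_1>0\}$. Hence the conclusion of \cite{CGU}, uniqueness for every $T>0$, is true precisely when $0<q<m$. Also, every open $\sig$ contains a Lipschitz one. So for $q>m$, case (B) gives uniqueness in finite time from any $\sig$, with any $\lambda\geq0$ and with arbitrarily small boundary values.

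Both theorems follow from a result that uses only a neighborhood of one input. A \emph{step input} is an input $f=\vartheta(t)g(x)$ with $0\leq g\in C_c^\infty(\sig)$, $g\not\equiv0$, and $\vartheta$ nondecreasing with values in $[0,1]$. It \emph{fills $\dom$ at time $t_0$} if $\vartheta(t_0)=1$ and $v_f(t_0)\geq cd$ for some $c>0$.

\begin{thm}\label{thm-one}
Let $q>0$, and let $f_0=\vartheta g$ be a step input which fills $\dom$ at a time $t_0<T$ for both $\fa_1$ and $\fa_2$. Suppose that for each $\beta\in C_c^\infty((t_0,T)\times\pr\dom)$ and all sufficiently small $s>0$,
\[
\Lambda_{\fa_1}((1+s\beta)f_0)=\Lambda_{\fa_2}((1+s\beta)f_0)\quad\text{on }(t_0,T)\times\sig.
\]
Then $\fa_1$ and $\fa_2$ are $\sig_0$-equivalent, where $\sig_0=\{g>0\}$.
\end{thm}

In section \ref{forward} we show that $\dom$ can be filled at any time after $T_*$. This is related to the strict expansion of supports found by Caffarelli and Friedman \cite{CF}. Our proof integrates the equation in time, as is done in \cite{CGN}, \cite{CGU}.

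In section \ref{continuation} we show that, once $\dom$ is filled, the flux depends analytically on the size and on the duration of a perturbation. We use Krylov's boundary oscillation argument \cite{Kr} and Angenent's parameter trick \cite{An}. (Smoothness in time for zero Dirichlet data and $\lambda=0$ was proved in \cite{JRX}.) The data therefore determine the response to arbitrarily slow inputs, and this yields integral identities for stationary solutions.

In section \ref{inverse} we extract the coefficients from these identities. Since $1/m$ is not an integer, they contain all the moments of a measure carried by a variant of the Poisson embedding of Lassas, Liimatainen and Salo \cite{LLS}. No uniqueness theorem for Calder\'on's problem is used.

Some questions are left open. We do not show that, for $T\leq T_*$, the coefficients are determined in the region that the gas does reach. In particular we do not decide the endpoint $T=T_*$, or whether a triple with $T_*<T$ can share its data with one having $T_*\geq T$. For $q<1$ and $M<\infty$, Theorem \ref{thm-one} applies, but we do not prove that its time condition is sharp.

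\section{The forward problem}\label{forward}

Let $G$ be the inverse of $L$ with zero Dirichlet data, and let $Hk$ be the solution of $LHk=0$ with boundary value $k$. Put $\xi=G1$. By Hopf's lemma $cd\leq\xi\leq Cd$, and $\nabla\xi\neq0$ on $\pr\dom$. When a point $x_0\in\cl$ is fixed we write $\dom_r=\dom\cap B_r(x_0)$.

\subsection{Comparison and existence}

\begin{lem}\label{comparison}
Let $v$ be a subsolution and $w$ a supersolution in $(a,b)\times D$. Suppose that $(v-w)_+\in L^2(a,b;H^1_0(D))$ and that $(v^\alpha-w^\alpha)_+\to0$ in $L^1(D)$ as $t\downarrow a$. Then $v\leq w$.
\end{lem}

\begin{proof}
We double the time variable, following Otto \cite{Ot}. Let $\eta_h(z)=\min(z_+/h,1)$ and $0\leq\varphi\in C_c^\infty((a,b)^2\times D)$. Test the inequalities for $v(t)$ and $w(s)$ with $\eta_h(v(t)-w(s))\varphi(t,s,x)$ and subtract. The time derivatives are integrated by the chain rule
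\[
\int\la\epsilon\pr_tv^\alpha,\eta_h(v-w(s))\varphi\ra\dd t=-\iint\epsilon\,\pr_t\varphi\int_{w(s)}^{v}\eta_h(z-w(s))\dd(z^\alpha)\dd x\dd t
\]
and its analogue in $s$, see \cite{AL}, \cite{Ot}. The absorption term and the term $\gamma\eta_h'|\nabla(v(t)-w(s))|^2\varphi$ are nonnegative, so they may be dropped. Letting $h\to0$ and concentrating $\varphi$ on $t=s$, we obtain
\[
\epsilon\pr_t(v^\alpha-w^\alpha)_++L(v-w)_+\leq0
\]
in distributions. By density we may test this with the positive solution $\xi_D\in H^1_0(D)$ of $L\xi_D=1$. The result is
\[
\frac{\mathrm d}{\mathrm dt}\int_D\epsilon(v^\alpha-w^\alpha)_+\xi_D\dd x+\int_D(v-w)_+\dd x\leq0,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-forward}]
Consider $\epsilon\pr_tv_k^\alpha+Lv_k+\lambda(v_k^p-k^{-p})=0$ with initial value $1/k$ and boundary value $f+1/k$. The constants $1/k$ and $\sup f+1/k$ are barriers, so the nondegenerate theory \cite{LSU} gives a smooth solution between them, which decreases with $k$. Multiplying by $v_k-Hf-1/k$ and integrating by parts bounds $v_k$ in $L^2(0,T;H^1(\dom))$. The limit is the required solution. The other assertions follow from Lemma \ref{comparison}.
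\end{proof}

Comparison with time translates shows that $v_f$ is nondecreasing in $t$ when $f$ is a step input. Also, given $t_0>0$, any finite subset of $\F(\sig,M)$ lies below a single step input in $\F(\sig,M)$ with $\vartheta(t_0)=1$.

\subsection{Finite speed of propagation}

Put $N=1/(1-\alpha)>1$.

\begin{lem}\label{speed}
Let $x_0\in\cl$ and $r\leq1$. Let $v$ be a weak solution with zero boundary values on $\pr\dom\cap B_r(x_0)$. If $v\leq K$ in $(a,b)\times\dom_r$ and $v(a)=0$ in $\dom_r$, then
\[
v(t)=0\text{ in }\dom_{r/2}\quad\text{for }a\leq t\leq\min(b,a+c_0r^2K^{\alpha-1}).
\]
The constant $c_0>0$ depends only on $n$, $m$ and $\fa$.
\end{lem}

\begin{proof}
Let $\sigma=c_0r^2K^{\alpha-1}$, $y=4|x-x_0|/r-3+(t-a)/\sigma$ and $w=Ky_+^N$, for $a<t<a+\sigma$. Then $w=0$ in $\dom_{r/2}$, and $w>K$ near $\pr B_r(x_0)$. The functions $w^\alpha=K^\alpha y_+^{N-1}$ and $\nabla w$ are continuous. Where $y>0$,
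\[
\pr_tw^\alpha=(N-1)K^\alpha\sigma^{-1}y^{N-2},\qquad|Lw|\leq CKr^{-2}y^{N-2}.
\]
So $w$ is a supersolution if $c_0$ is small, and Lemma \ref{comparison} applies in $\dom_r$.
\end{proof}

Suppose that $B_{2R}(x_0)\cap\sig=\emptyset$. Under (A) or (B) there is a constant $K$ such that
\begin{equation}\label{local-bound}
v_f\leq K\quad\text{in }(0,\infty)\times\dom_R,\quad\text{for all }f\in\F(\sig,M).
\end{equation}
In case (B), take $K=M$. In case (A), use the barrier of Keller and Osserman \cite{Ke}, \cite{Os}. For large $C$, the function $C(4R^2-|x-x_0|^2)^{-2/(p-1)}$ is a stationary supersolution, and it exceeds $\sup f$ near $\pr B_{R'}(x_0)$ when $R'<2R$ is close to $2R$. Applying Lemma \ref{speed} in an interior ball, we conclude that $T_*>0$ in both cases.

\subsection{Filling the domain}

For $v=v_f$, the function $W=\int_a^bv\dd t$ has smooth boundary values and satisfies
\begin{equation}\label{integrated}
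LW=-\epsilon\left(v^\alpha(b)-v^\alpha(a)\right)-\lambda\int_a^bv^p\dd t\in L^\infty(\dom).
\end{equation}
In particular $W\in C^1(\cl)$. We call a nonnegative $W\in C^1(\cl)$ \emph{nondegenerate} if $W$ and $\nabla W$ have no common zero in $\cl$. This implies $W\geq cd$. By monotonicity in time, a step input with $\vartheta(t_0)=1$ fills $\dom$ at time $t_0$ as soon as $\int_0^{t_0}v\dd t$ is nondegenerate.

For $0\leq k\in C^\infty(\pr\dom)$, let $S(k)\geq0$ be the stationary solution,
\[
LS+\lambda S^p=0,\qquad S|_{\pr\dom}=k.
\]
It is the unique minimizer of a convex functional, and $Hk-Cd\leq S(k)\leq Hk$. If $p\geq1$ and $k\not\equiv0$, it is nondegenerate, by the strong maximum principle and Hopf's lemma.

\begin{lem}\label{easy-filling}
Let $f=\vartheta g$ be a step input with $\vartheta(t_0)=1$. If $q\leq m$, then $hf$ fills $\dom$ at time $t_0$ for all large $h$. If $q\geq m$, then $f$ fills $\dom$ at all large times.
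\end{lem}

\begin{proof}
We have $v_{hf}\leq Ch$. If $p<1$, then \eqref{integrated} shows that $h^{-1}\int_0^{t_0}v_{hf}\dd t$ converges in $C^1(\cl)$ to a positive multiple of $Hg$ as $h\to\infty$. If $p=1$, it converges to a positive multiple of $S(g)$. Both limits are nondegenerate.

For the second claim, $v_f(t)$ increases to a bounded limit $v_\infty$ as $t\to\infty$. By \eqref{integrated}, $t^{-1}\int_0^tv_f\to v_\infty$ in $C^1(\cl)$, and $v_\infty=S(g)$ is nondegenerate.
\end{proof}

In particular $T_*<\infty$ if $q\geq m$.

\begin{prop}\label{filling}
Under the hypotheses of Theorem \ref{thm-sharp}, for every $t_0>T_*(\fa)$ some step input in $\F(\sig,M)$ fills $\dom$ at time $t_0$.
\end{prop}

\begin{proof}
All inputs in this proof are step inputs in $\F(\sig,M)$ with $\vartheta(t_0)=1$. For each of them, the common zeros of $\int_0^{t_0}v_f\dd t$ and its gradient form a compact set, which shrinks when $f$ increases. If the proposition fails, these sets have the finite intersection property, so they share a point $x_0\in\cl$. Since $v_f\geq0$, each $W=\int_a^bv_f\dd t$ with $0\leq a<b\leq t_0$ then satisfies $W(x_0)=0$ and $\nabla W(x_0)=0$.

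For small $r$, choose domains $\dom_{3r/2}\subset D_r\subset\dom_{2r}$ which are uniformly smooth after dilation by $1/r$. Write $W=h+e$ in $D_r$, where $Lh=0$ and $e|_{\pr D_r}=0$. Then $h\geq0$ and
\[
|e|+r|\nabla e|\leq Cr^2\|LW\|_{L^\infty(\dom_{2r})}.
\]
The same bound therefore holds for $h(x_0)+r|\nabla h(x_0)|$. Put $x_r=x_0$ if $x_0\in\dom$, and $x_r=x_0-\frac r2\nu(x_0)$ if $x_0\in\pr\dom$. Using Hopf's lemma in the latter case, we get
\begin{equation}\label{hopf}
h(x_r)\leq Cr^2\|LW\|_{L^\infty(\dom_{2r})}.
\end{equation}

Suppose first that $x_0\in\overline\sig$. Since $\sig$ is Lipschitz, there is $g\in C_c^\infty(\sig)$ with $0\leq g\leq r^2$ which equals $r^2$ on a boundary ball of radius $cr$ inside $B_r(x_0)$. Take $f=\vartheta g$ with $\vartheta$ fixed, and $(a,b)=(0,t_0)$. The harmonic measure of that ball at $x_r$ is bounded below, so $h(x_r)\geq cr^2$. On the other hand $v_f\leq r^2$ and $p\geq\alpha$, so $|LW|\leq Cr^{2\alpha}$. For small $r$ this contradicts \eqref{hopf}.

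Hence $x_0\notin\overline\sig$, and \eqref{local-bound} holds for a small $R$. Let $2r\leq R$ and $(a,b)=(t,t+\sigma)$. Harnack's inequality, or Carleson's estimate \cite{CFMS} if $x_0\in\pr\dom$, gives $\sup_{\dom_r}h\leq Ch(x_r)$. Moreover $W\geq\sigma v_f(t)$, and $|LW|\leq Cv_f(t+\sigma)^\alpha$ in $\dom_R$, by \eqref{local-bound} and $p\geq\alpha$. Thus $P(t,r)=\|v_f(t)\|_{L^\infty(\dom_r)}$ satisfies
\[
P(t,r)\leq Cr^2\sigma^{-1}P(t+\sigma,2r)^\alpha,
\]
with $C$ independent of $f$.

Fix $t'\in(T_*,t_0)$ and $r=2^{-J}R$. Put
\[
a_j=(2^jr)^{-2N}P\left(t_0-2^{-j}(t_0-t'),2^jr\right),\qquad0\leq j\leq J.
\]
Since $2+2N\alpha=2N$, we have $a_j\leq C2^ja_{j+1}^\alpha$. Also $a_J\leq KR^{-2N}$. As $\sum(j+1)\alpha^j<\infty$, it follows that $a_0\leq C_1$, independently of $f$ and $J$. That is,
\[
v_f\leq C_1r^{2N}\quad\text{in }(0,t')\times\dom_r,\qquad r=2^{-J}R.
\]
With this bound, the time step in Lemma \ref{speed} is $\sigma_0=c_0C_1^{\alpha-1}$, which does not depend on $r$. By induction, every $v_f$ vanishes in $\dom_{2^{-J}R}$ up to time $\min(t',J\sigma_0)$. By comparison the same holds for all inputs in $\F(\sig,M)$. For large $J$ this contradicts $t'>T_*$.
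\end{proof}

\section{Continuation of the boundary data}\label{continuation}

Let $f_0=\vartheta g$ fill $\dom$ at time $t_0<T$, and fix $t_1\in(t_0,T)$. Put $V=Hg$, so that $V\geq cd$. Fix $\beta\in C_c^\infty((0,1)\times\pr\dom)$ with
\begin{equation}\label{beta}
\beta>-1\quad\text{if }p\geq1,\qquad\beta\geq0\quad\text{if }p<1.
\end{equation}
In this section $v$ is the solution, for all positive times, with input
\begin{equation}\label{family}
f(t,x)=\left[1+s\beta(\delta(t-t_1),x)\right]f_0(t,x),\qquad\delta>0,\quad0\leq s\leq1.
\end{equation}

\subsection{Basic estimates}

Let $t'\in(t_0,t_1]$. Up to time $t_1$ we have $v=v_{f_0}$, and $v_{f_0}\leq V$. By monotonicity, $v(t')$ is at least the mean of $v$ over $(t_0,t')$. So \eqref{integrated} gives
\begin{equation}\label{initial}
V-Cd\leq v(t')\leq V.
\end{equation}
Combining this with $v(t')\geq cd$, we obtain $v(t')\geq cV$. We claim that
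\begin{equation}\label{two-sided}
cV\leq v\leq CV\quad\text{for }t\geq t',\text{ uniformly in }\delta\text{ and }s.
\end{equation}
The upper bound holds because $CV$ is a supersolution. If $p<1$, the lower bound follows from $v\geq v_{f_0}$. If $p\geq1$, compare $v$ from time $t'$ on with $S(c'g)\leq c'V$, for a small $c'$. This function is bounded below by both $c'V-Cd$ and $cd$, hence by a positive multiple of $V$.

The same reasoning, with $S(g)\geq v_{f_0}$ when $p<1$, gives
\begin{equation}\label{S-bounds}
cV\leq S(\theta g)\leq CV
\end{equation}
for smooth $\theta>0$, provided $\theta\geq1$ when $p<1$. The constants depend on $\theta$ only through its minimum and maximum.

By \eqref{two-sided} and the nondegenerate theory \cite{LSU}, $v$ is smooth in $(t_0,\infty)\times\dom$ and continuous up to the boundary points where $g>0$. At the other boundary points it is continuous because $v\leq CV$. Put $\rho=\alpha\epsilon v^{\alpha-1}$ and $w=v-Hf$. Since $|H\pr_tf|\leq CV$,
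\begin{equation}\label{w-eq}
|\rho\pr_tw+Lw|=|\rho H\pr_tf+\lambda v^p|\leq C\quad\text{for }t\geq t'.
\end{equation}
Here $C$ may depend on $\delta$. The classical maximum principle and \eqref{initial} give $|w|\leq C\xi$.

Let $\mathrm d\mu=V^{1+\alpha}\dd x$ and $L^\ell_\mu=L^\ell(\dom,\mu)$.

\begin{lem}\label{regularity}
The function $z=v/V$ belongs to $C((t_0,\infty);L^\infty)$ and to $H^1_{loc}((t_0,\infty);L^2_\mu)$.
\end{lem}

\begin{proof}
Let $D_h$ be the difference quotient in time and $[\,\cdot\,]_h$ the Steklov average. Then
\[
\epsilon D_hv^\alpha+L[w]_h+\lambda[v^p]_h=0.
\]
Test this with $\chi D_hw=\chi\pr_t[w]_h$, where $0\leq\chi\in C_c^\infty(t_0,\infty)$. By \eqref{two-sided},
\[
c\iint\chi V^{\alpha-1}|D_hv|^2\leq\frac12\iint\chi'\gamma|\nabla[w]_h|^2+C\iint\chi(1+|D_hv|).
\]
Since $V^{\alpha-1}\geq c$, the left side is bounded as $h\to0$. This proves the second assertion.

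For the first, it is enough to prove that $w/\xi$ is continuous in $t$ with values in $L^\infty$, since $z=Hf/V+(w/\xi)(\xi/V)$. Let $x_0\in\pr\dom$, let $t^*$ lie in a compact subset of $(t_0,\infty)$, and let $r$ be small. Put
\[
V_r=g(x_0)+r,\qquad\tau_r=r^2V_r^{\alpha-1},\qquad Q_r=(t^*-\tau_r,t^*]\times\dom_r.
\]
Then $cr^2\leq\tau_r\leq r^{1+\alpha}$ and $\tau_{r/4}\leq\tau_r/4$. In $\dom_r$ we have $V\geq cd$ and $|V-g(x_0)|\leq Cr$, whence $cV_rd/r\leq V\leq CV_r$. Let $\omega_r$ be the oscillation of $w/\xi$ in $Q_r$. We show that
\begin{equation}\label{osc}
\omega_{r/4}\leq(1-c)\omega_r+Cr,
\end{equation}
with constants independent of $x_0$, $t^*$ and $r$.

Move $(t^*,x_0)$ to the origin, dilate time by $1/\tau_r$ and space by $1/r$, and divide $w$ and $\xi$ by $r$. Keeping the same letters, we now have
\[
|\rho\pr_tw+Lw|\leq Cr,\qquad L\xi=r,\qquad c\leq|\nabla\xi|\leq C,\qquad c\leq\rho\leq C\xi^{\alpha-1}.
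\]
The two functions $w-\xi\inf(w/\xi)$ and $\xi\sup(w/\xi)-w$ are nonnegative, and their sum is $\omega_r\xi$. One of them, say $e$, is at least $c\omega_r$ at the point $(-\frac34,-\frac12\nu)$. It satisfies $|\rho\pr_te+Le|\leq C_2r$.

Let $0\leq\chi\leq1$ be smooth, equal to $1$ on $[-\frac14,0]\times B_{1/4}$, and zero for $t\leq-\frac12$ and for $|x|\geq\frac12$. Put $\phi=\xi(\chi-\frac12)+\xi^{3/2}$. For a fixed small $\delta_0<\frac14$,
\[
\rho\pr_t\phi+L\phi\leq C-c\xi^{-1/2}\leq-1\quad\text{where }0<\xi<\delta_0.
\]
Away from the boundary the equation is uniformly parabolic. The Krylov--Safonov Harnack inequality \cite[Chapter VII]{Lie} therefore gives
\[
e\geq e_0:=c\omega_r-Cr\quad\text{for }-\tfrac12\leq t\leq0,\ |x|\leq\tfrac12,\ \xi\geq\delta_0.
\]
If $e_0<C_2r$, then $\omega_r\leq Cr$, and \eqref{osc} holds. Otherwise apply the maximum principle in $\{-\frac12<t\leq0,\ |x|<\frac12,\ 0<\xi<\delta_0\}$. On its parabolic boundary $\phi\leq1$ where $\xi=\delta_0$, and $\phi\leq0$ elsewhere. We obtain $e\geq e_0\phi$. Thus $e\geq ce_0\xi$ in the image of $Q_{r/4}$, which again gives \eqref{osc}.

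By \eqref{osc}, $\omega_r\to0$ uniformly in $x_0$ and $t^*$. Together with interior continuity this proves the lemma.
\end{proof}

\subsection{Analytic dependence on the parameters}

We introduce the operators
\[
A\zeta=V^{-\alpha}L(V\zeta),\qquad\K\zeta=V^{-1}G(\lambda V^p\zeta).
\]
More precisely, $A$ is the self-adjoint operator in $L^2_\mu$ associated with the Dirichlet form
\[
\mathcal E(\zeta)=\int_\dom\gamma|\nabla(V\zeta)|^2\dd x=\int_\dom\gamma V^2|\nabla\zeta|^2\dd x,\qquad V\zeta\in H^1_0(\dom).
\]
For $2\leq\ell<\infty$ and a compact interval $I$, let
\[
\mathcal D_\ell=\{\zeta\in D(A)\cap L^\ell_\mu:A\zeta\in L^\ell_\mu\},\qquad X_\ell=W^{1,\ell}(I;L^\ell_\mu)\cap L^\ell(I;\mathcal D_\ell).
\]
A superscript $0$ denotes the subspace of functions vanishing at the left endpoint of $I$.

We use two theorems about the generator $A$ of an arbitrary symmetric sub-Markovian semigroup. By Lamberton's theorem \cite{La}, $\pr_t+A:X^0_\ell\to L^\ell(I;L^\ell_\mu)$ is an isomorphism. By Varopoulos' theorem \cite[Theorem 2.4.2]{Da}, a Sobolev inequality $\|\zeta\|^2_{L^{\ell_0}_\mu}\leq C\mathcal E(\zeta)$ with $\ell_0>2$ implies $\|e^{-tA}\|_{L^\ell_\mu\to L^\infty}\leq Ct^{-N_0/\ell}$, where $N_0=\ell_0/(\ell_0-2)$.

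\begin{lem}\label{linear}
Let $a,\kappa\in C(I;L^\infty)$, with $a\geq c>0$ and $\kappa\geq0$.
\begin{enumerate}
\item On each of $L^\ell_\mu$ and $L^\infty$, the operator $\K$ is compact and $1+\K\kappa(t)$ is invertible.
\item The operator $\pr_t+(1+\K\kappa)a^{-1}A:X^0_\ell\to L^\ell(I;L^\ell_\mu)$ is an isomorphism.
\item For large $\ell$ we have $X^0_\ell\subset C(I;L^\infty)$, and part 2 remains true after adding operators $R(t):L^\infty\to L^\ell_\mu$ whose norms are bounded by a function in $L^\ell(I)$.
\end{enumerate}
\end{lem}

\begin{proof}
With $y=V\zeta$, the bound $V\geq cd$ gives
\[
\int|\zeta|^{\ell_0}\dd\mu\leq C\int(|y|/d)^{\ell_0-1-\alpha}|y|^{1+\alpha}\dd x.
\]
For $\ell_0>2$ close to $2$, the inequalities of H\"older, Hardy and Sobolev bound the right side by $C\|\nabla y\|_{L^2}^{\ell_0}$. This is the Sobolev inequality for $\mathcal E$. With Rellich's theorem, it shows that the form domain is compactly embedded in $L^2_\mu$. With Duhamel's formula, it gives $X^0_\ell\subset C(I;L^\infty)$ for $\ell>N_0+1$, with a norm that stays bounded as $I$ shrinks.

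Since $V^{2p-1-\alpha}\leq Cd^{-2}$, Hardy's inequality shows that $\zeta\mapsto\lambda V^p\zeta$ is bounded from $L^2_\mu$ to $H^{-1}$. So $\K$ maps $L^2_\mu$ into the form domain and is compact on $L^2_\mu$. It is compact on $L^\infty$ because $G:L^\infty\to C^1(\cl)$ is compact and $V\geq cd$. By interpolation it is compact on $L^\ell_\mu$. If $\zeta+\K(\kappa\zeta)=0$, then $y=V\zeta\in H^1_0$ solves $Ly+\lambda\kappa V^{p-1}y=0$, so $y=0$. Part 1 follows from the Fredholm alternative.

For fixed $t^*$, the operator $a(t^*)^{-1}A$ is associated with $\mathcal E$ in $L^2(a(t^*)\mu)$. Lamberton's theorem applies to it, with the same domain $\mathcal D_\ell$. Since $\K$ is compact and $\mathcal D_\ell$ is reflexive, for each $\eta>0$ we have, uniformly in $t\in I$,
\[
\|\K\kappa a^{-1}A\zeta\|_{L^\ell_\mu}\leq\eta\|A\zeta\|_{L^\ell_\mu}+C_\eta\|\zeta\|_{L^\ell_\mu}.
\]
Hence, on a short interval near $t^*$, each of $(a^{-1}-a(t^*)^{-1})A$, $\K\kappa a^{-1}A$ and $R$ has small norm on $X^0_\ell$. A Neumann series proves parts 2 and 3 on such intervals. As the operators are local in time, finitely many successive steps cover $I$.
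\end{proof}

Now use the time variable $\tau=\delta(t-t_1)\in I=[0,1]$. The boundary value \eqref{family} becomes $k_s(\tau)=(1+s\beta(\tau))g$. For $\varphi\in C_c^\infty((0,1)\times\sig)$, the flux \eqref{flux}, multiplied by $\delta$, becomes
\begin{equation}\label{J}
J(\delta,s)=\int_0^1\!\!\int_\dom\left(\gamma\nabla v\cdot\nabla\Phi+\lambda v^p\Phi-\delta\epsilon v^\alpha\pr_\tau\Phi\right)\dd x\dd\tau.
\end{equation}

\begin{prop}\label{analytic}
The function $J$ is real analytic on $(0,\infty)\times[0,1]$.
\end{prop}

\begin{proof}
Let $\zeta=V^{-1}\left(v+G(\lambda v^p)-Hk_s\right)$. The equation and its boundary condition take the form
\begin{equation}\label{system}
z+\K(z^p)-\zeta-Hk_s/V=0,\qquad\delta\epsilon\pr_\tau z^\alpha+A\zeta=0.
\end{equation}
Fix a large $\ell$ and let $Y=W^{1,\ell}(I;L^\ell_\mu)\cap C(I;L^\infty)$. This is a Banach algebra. By the binomial series, real powers are analytic maps on $\{z\in Y:\inf z>0\}$.

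We first check that $(z,\zeta)\in Y\times X_\ell$. Put $a=\delta\alpha\epsilon z^{\alpha-1}$ and $\kappa=pz^{p-1}$. By Lemma \ref{regularity} and \eqref{system}, on an interval slightly larger than $I$ these functions satisfy the hypotheses of Lemma \ref{linear}, and $\zeta$ is bounded and lies in $X_2$. Differentiating the first equation in \eqref{system}, we find
\[
\pr_\tau\zeta+(1+\K\kappa)a^{-1}A\zeta=-H\pr_\tau k_s/V\in L^\infty.
\]
Multiply $\zeta$ by a cutoff in $\tau$ equal to $1$ on $I$. The right side remains bounded. Existence in $X^0_\ell$ and uniqueness in $X^0_2$ now give $\zeta\in X_\ell$, and then $\pr_\tau z=-a^{-1}A\zeta$ gives $z\in Y$.

The values of $z$ and $\zeta$ at $\tau=0$ do not depend on $(\delta,s)$. Fix one value of the parameters and its solution $(z,\zeta)$. The left sides of \eqref{system} define an analytic map of the parameters and of increments $(\dot z,\dot\zeta)\in Y^0\times X^0_\ell$, with values in $Y^0\times L^\ell(I;L^\ell_\mu)$. Its derivative in the increments is
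\[
(\dot z,\dot\zeta)\mapsto\left((1+\K\kappa)\dot z-\dot\zeta,\ \pr_\tau(a\dot z)+A\dot\zeta\right).
\]
The inverse $Q(\tau)=(1+\K\kappa(\tau))^{-1}$ is norm continuous on $L^\infty$ and on $L^\ell_\mu$. Its derivative $-Q\K(\pr_\tau\kappa)Q$ maps $L^\infty$ to $L^\ell_\mu$ with norm at most $C\|\pr_\tau z\|_{L^\ell_\mu}$. Thus $Q$ acts on $Y^0$, and we can eliminate $\dot z$. What remains is the operator $\dot\zeta\mapsto\pr_\tau(aQ\dot\zeta)+A\dot\zeta$. After multiplication by $(aQ)^{-1}$ it has the form in part 3 of Lemma \ref{linear}, with $R=(aQ)^{-1}\pr_\tau(aQ)$. So the derivative is an isomorphism.

The analytic implicit function theorem gives an analytic family of solutions of \eqref{system} for nearby parameters. For each of them, $Vz$ is a weak solution with the prescribed initial and boundary values, so it equals $v$ by Lemma \ref{comparison}. Hence $z\in Y$ is analytic in $(\delta,s)$. Finally take $\Phi=H\varphi$ in \eqref{J}. The first term becomes $\int_0^1\int_{\pr\dom}k_s\gamma\pr_\nu\Phi$, and the other two are analytic in $\delta$ and $z$.
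\end{proof}

Assume now the hypotheses of Theorem \ref{thm-one}, and let $J_1,J_2$ correspond to the two triples. If $\delta>1/(T-t_1)$, then $J_1(\delta,s)=J_2(\delta,s)$ for small $s$, and therefore for $s=1$. Continuing in $\delta$, we obtain
\begin{equation}\label{all-delta}
J_1(\delta,1)=J_2(\delta,1)\quad\text{for every }\delta>0.
\end{equation}

\subsection{Asymptotic expansion for slow inputs}

Let $\theta\in C^\infty(\pr\dom)$ be as in \eqref{S-bounds}, and let $S=S(\theta g)$. For $b\in C^\infty(\pr\dom)$, let $U^b$ solve
\[
(L+p\lambda S^{p-1})U^b=0,\qquad U^b|_{\pr\dom}=bg.
\]
With $z=S/V$, these problems read
\[
z+\K(z^p)=H(\theta g)/V,\qquad(1+\K pz^{p-1})(U^b/V)=H(bg)/V.
\]
By part 1 of Lemma \ref{linear} and the implicit function theorem, $S/V$ and $U^b/V$ depend smoothly on $\theta$ with values in $L^\infty$. Consequently $S$ and $U^b$ depend smoothly on $\theta$ with values in $C^1(\cl)$, and $U^b$ is the derivative of $S$ in the direction $b$. By the maximum principle, $|U^b|\leq\|b\|_\infty V$.

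\begin{prop}\label{stationary}
Assume the hypotheses of Theorem \ref{thm-one}. Let $\theta,b,b'\in C^\infty(\pr\dom)$, with $\theta>0$ if $p\geq1$ and $\theta>1$ if $p<1$. Then each of
\begin{equation}\label{invariants}
\int_{\pr\dom}\gamma\,\pr_\nu S\;b'g\dd\sigma\qquad\text{and}\qquad\int_\dom\epsilon S^{\alpha-1}U^bU^{b'}\dd x
\end{equation}
takes the same value for $\fa_1$ and $\fa_2$.
\end{prop}

\begin{proof}
Choose $\beta$ satisfying \eqref{beta}, with $1+\beta(\frac12)=\theta$ and $\pr_\tau\beta(\frac12)=b$. Take $s=1$, and let $S(\tau)$ and $U(\tau)=U^{b'}$ correspond to the boundary value $(1+\beta(\tau))g$. The difference $e=v-S(\delta(t-t_1))$ vanishes on $\pr\dom$ and satisfies
\[
\rho\pr_te+Le+c_1e=-\delta\rho\,\pr_\tau S,\qquad c_1=\lambda\frac{v^p-S^p}{v-S}\geq0.
\]
By \eqref{two-sided}, $\rho\xi$ and $\rho\,\pr_\tau S$ are bounded uniformly in $\delta$. By \eqref{initial}, $|e(t_1)|\leq C\xi$. The maximum principle gives
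\[
|e|\leq C\left(\delta+\exp(-c(t-t_1))\right)\xi=C\left(\delta+\exp(-c\tau/\delta)\right)\xi.
\]

Take $\Phi=\chi(\tau)U(\tau)$ in \eqref{J}, with $\chi\in C_c^\infty(0,1)$. Its boundary value $\chi b'g$ is the same for both triples. On the support of $\chi$ we have $|e|\leq C\delta V$, so
\[
v^p=S^p+pS^{p-1}e+O(\delta^2),\qquad v^\alpha=S^\alpha+O(\delta).
\]
Moreover $\int_\dom(\gamma\nabla e\cdot\nabla U+p\lambda S^{p-1}eU)\dd x=0$. Integrating by parts in $\tau$, we arrive at
\[
J(\delta,1)=\int_0^1\chi\left(\int_{\pr\dom}\gamma\,\pr_\nu S\;b'g\dd\sigma+\delta\alpha\int_\dom\epsilon S^{\alpha-1}\pr_\tau S\;U\dd x\right)\dd\tau+O(\delta^2).
\]
By \eqref{all-delta}, the coefficients of $1$ and $\delta$ agree for the two triples. Let $\chi$ concentrate at $\tau=\frac12$.
\end{proof}

\section{The inverse problem}\label{inverse}

In the first three subsections we prove Theorem \ref{thm-one}. \emph{If $p=1$, we from now on include $\lambda$ in $L$}, and define $H$, $G$ and $V=Hg$ with this operator. In all cases $V\geq cd$.

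If $p\neq1$, we weaken the absorption by scaling; compare the large and small data limits in \cite{CGU}, \cite{CG}. Given any smooth $\theta>0$, apply Proposition \ref{stationary} to $h\theta$, where $h\to\infty$ if $p<1$ and $h\to0$ if $p>1$. In both cases $\eta=h^{p-1}\to0$. The functions $S_\eta=h^{-1}S(h\theta g)$ and the corresponding $U^b_\eta$ satisfy
\begin{equation}\label{eta}
S_\eta=H(\theta g)-\eta G(\lambda S_\eta^p),\qquad U^b_\eta=H(bg)-\eta pG(\lambda S_\eta^{p-1}U^b_\eta).
\end{equation}
Both corrections are $O(\eta)$ in $C^1(\cl)$ and $O(\eta d)$ pointwise. So we may pass to the limit in \eqref{invariants}. Using linearity in the first quantity and $b=b'=1$ in the second, we get
\begin{gather}
\gamma_1\pr_\nu H_1k=\gamma_2\pr_\nu H_2k\quad\text{on }\sig_0,\qquad k\in C_c^\infty(\sig_0),\label{dn}\\
\int_\dom\epsilon_1\left(H_1(\theta g)\right)^{\alpha-1}V_1^2\dd x=\int_\dom\epsilon_2\left(H_2(\theta g)\right)^{\alpha-1}V_2^2\dd x.\label{moment}
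\end{gather}
If $p=1$, these identities are contained in Proposition \ref{stationary} directly.

\subsection{The Poisson embedding}

For $b\in C_c^\infty(\sig_0)$ put $z^b=H(bg)/V$. This function is smooth on $\dom'=\dom\cup\sig_0$, and $|z^b|\leq\|b\|_\infty$. The functional $b\mapsto z^b(x)$ is a positive measure $Z(x)$ on $\sig_0$. It has a smooth density if $x\in\dom$, and it is the Dirac mass at $x$ if $x\in\sig_0$. Thus $Z$ is a continuous map from $\dom'$ to the compact metrizable space $\mathcal M$ of positive measures on $\sig_0$ of mass at most $1$, with the vague topology. The next lemma adapts arguments of \cite{LLS}.

\begin{lem}\label{embedding}
\begin{enumerate}
\item If $x,x_i\in\dom'$ and $Z(x_i)\to Z(x)$, then $x_i\to x$.
\item Let $x\in\dom$. A differential operator of order at most two which annihilates at $x$ all $Hk$, $k\in C_c^\infty(\sig_0)$, is at $x$ a multiple of $L$. Every homogeneous harmonic polynomial in $\,\cdot-x$ is the leading Taylor term of some such $Hk$.
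\item Near each point of $\dom'$, some $n$ of the functions $z^b$ form a coordinate system.
\item At each point of $\dom$, the products $z^bz^{b'}$ span all jets of any given order.
\end{enumerate}
\end{lem}

\begin{proof}
1. Otherwise we may assume that $x_i\in\dom$ and $x_i\to y\in\cl$, with $y\neq x$. The density of $Z(x_i)$ is $-g\gamma\pr_\nu\Gamma_i$, where $\Gamma_i=G(x_i,\cdot)/V(x_i)$ and $G(\cdot,\cdot)$ is the Green function. Away from $y$ we have $G(x_i,\cdot)\leq Cd(x_i)\leq CV(x_i)$. So a subsequence of $\Gamma_i$ converges smoothly in $\cl\setminus\{y\}$ to a solution $\Gamma$ with zero boundary values. Then $Z(x)$ has a smooth density away from $y$, which excludes $x\in\sig_0$.

If $x\in\dom$, then $\Gamma$ and $G(x,\cdot)/V(x)$ have the same Cauchy data on $\sig_0\setminus\{y\}$. By unique continuation they agree in the connected set $\dom\setminus\{x,y\}$. This is impossible, since only the first is bounded near $x$.

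2. Let $\omega$ be a distribution supported at $x$, of order at most $j$, which annihilates all these $Hk$. Then $G\omega$ has zero Cauchy data on $\sig_0$, so it is supported at $x$. Hence $\omega=L\omega'$, with $\omega'$ supported at $x$ and of order at most $j-2$ (and $\omega'=0$ if $j<2$). The case $j=2$ is the first claim. If $P$ is a homogeneous harmonic polynomial of degree $j$, then $LP=O(|\cdot-x|^{j-1})$, so every such $\omega$ annihilates $P$. By finite dimensional duality, $P$ is the $j$-jet of some $Hk$.

3. At interior points this follows from part 2. At $x\in\sig_0$, take $n-1$ functions $b$ which are coordinates on $\pr\dom$ near $x$, and one $b\geq0$, $b\not\equiv0$, which vanishes near $x$. Then apply Hopf's lemma.

4. For $\zeta\in\R^n$ choose $\zeta'\perp\zeta$ of the same length, as in \cite{Ca}. Expanding
\[
(2\zeta\cdot x)^j=\left((\zeta+i\zeta')\cdot x+(\zeta-i\zeta')\cdot x\right)^j
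\]
shows that products of two homogeneous harmonic polynomials span all homogeneous polynomials. The claim follows from part 2, by induction on the order.
\end{proof}

\subsection{The coefficients $\epsilon$ and $\gamma$}

Let $\mathrm d\mu_j=\epsilon_jV_j^{1+\alpha}\dd x$. With $\theta=1+sb$, identity \eqref{moment} says that $\int(1+sz_j^b)^{\alpha-1}\dd\mu_j$ is independent of $j$. No binomial coefficient of the exponent $\alpha-1$ vanishes, so all the moments $\int(z_j^b)^i\dd\mu_j$ are independent of $j$. By polarization and the Stone--Weierstrass theorem on $\mathcal M$,
\begin{equation}\label{push}
(Z_1)_*\mu_1=(Z_2)_*\mu_2.
\end{equation}
Taking supports, we see that $Z_1(\dom')$ and $Z_2(\dom')$ have the same closure.

\begin{lem}
We have $Z_1=Z_2$.
\end{lem}

\begin{proof}
Let $O=\{x\in\dom':Z_1(x)\in Z_2(\dom')\}$, and define $\Psi=Z_2^{-1}\circ Z_1$ on $O$. Then $\sig_0\subset O$, $\Psi$ is the identity on $\sig_0$, and $\Psi(O\cap\dom)\subset\dom$.

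Let $x\in O$, and let $\mathcal N$ be a compact neighborhood of $\Psi(x)$ in $\dom'$. By part 1 of Lemma \ref{embedding}, $Z_1(x)$ is not in the closure of $Z_2(\dom'\setminus\mathcal N)$. The same is true of $Z_1(x')$ for $x'$ near $x$, and so $Z_1(x')\in Z_2(\mathcal N)$. Thus $O$ is open in $\dom'$ and $\Psi$ is continuous. Since $z_1^b=z_2^b\circ\Psi$, part 3 shows that $\Psi$ is smooth up to $\sig_0$, with invertible differential.

The pullback under $\Psi$ of the operator $L_2(V_2\,\cdot)$ annihilates all $z_1^b$. By part 2 it is a multiple of $L_1(V_1\,\cdot)$. Comparing principal symbols, we see that $\Psi$ is conformal.

At a point of $\sig_0$, the differential $D\Psi$ is conformal, fixes the tangent space and preserves the inward side. So $D\Psi=I$ on $\sig_0$. Consider a connected one-sided neighborhood of such a point. If $n=2$, then $\Psi$ is holomorphic there and equals the identity on a boundary arc, so it is the identity. If $n\geq3$, then $\Psi$ is a M\"obius map, by Liouville's theorem. A M\"obius map which fixes a piece of hypersurface pointwise is either the identity or a reflection in a sphere or plane, and $D\Psi=I$ excludes a reflection.

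Hence the interior $\mathcal U$ of $\{x\in\dom:Z_1(x)=Z_2(x)\}$ is nonempty. If $x\in\dom\cap\overline{\mathcal U}$, then $x\in O$. In a ball around $x$ the map $\Psi$ is conformal, hence real analytic, and it is the identity on an open subset. So $x\in\mathcal U$. As $\dom$ is connected, $\mathcal U=\dom$.
\end{proof}

Put $\psi=V_1/V_2$. Since $Z_1=Z_2$ is a homeomorphism onto its image, \eqref{push} gives $\mu_1=\mu_2$, that is,
\[
\epsilon_2=\psi^{1+\alpha}\epsilon_1.
\]
In particular $\psi$ is smooth and positive on $\cl$. Also $\psi=1$ on $\sig_0$, and $H_1k=\psi H_2k$ for $k\in C_c^\infty(\sig_0)$. By part 2 of Lemma \ref{embedding}, there is a function $a$ such that
\begin{equation}\label{conjugate}
\psi L_1(\psi\,\cdot)=-\nabla\cdot\gamma_1\psi^2\nabla+\psi(L_1\psi)=aL_2.
\end{equation}
The terms of orders two and one give $\gamma_1\psi^2=a\gamma_2$ and $\nabla(\gamma_1\psi^2)=a\nabla\gamma_2$. So $a$ is constant. Now \eqref{dn} reads
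\[
\gamma_1k\,\pr_\nu\psi=(1-a)\gamma_2\,\pr_\nu H_2k\quad\text{on }\sig_0.
\]
Take $k\geq0$, $k\not\equiv0$, with a zero in $\sig_0$. Hopf's lemma at that zero gives $a=1$. It then follows that $\pr_\nu\psi=0$ on $\sig_0$.

If $p=1$, the term of order zero in \eqref{conjugate} is the last relation in \eqref{gauge}, and Theorem \ref{thm-one} is proved. If $p\neq1$, it gives $L_1\psi=0$. Unique continuation from $\sig_0$ yields $\psi=1$, so $\epsilon_1=\epsilon_2$ and $\gamma_1=\gamma_2$.

\subsection{The coefficient $\lambda$}

Let $p\neq1$ and $F=\lambda_1-\lambda_2$. The objects $\epsilon,H,G,V,Z$ are now common to both triples. Write $E=H(\theta g)$. By \eqref{eta} and Green's formula,
\[
\int_{\pr\dom}\gamma\,\pr_\nu S_\eta\;g\dd\sigma=\int_{\pr\dom}\gamma\,\pr_\nu E\;g\dd\sigma+\eta\int_\dom\lambda S_\eta^pV\dd x.
\]
Hence Proposition \ref{stationary} gives $\int FE^pV\dd x=0$. If $p$ is not an integer, the argument for \eqref{push} shows that $Z_*(FV^{p+1}\dd x)=0$, and so $F=0$.

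If $p\geq2$ is an integer, this identity contains only finitely many moments. One could conclude with the density theorem \cite[Theorem 1.5]{CFKU}. We give a direct proof, which uses the second quantity in \eqref{invariants}.

Write $U=H(bg)$, $U'=H(b'g)$ and $\B(\phi,\phi')=\int_\dom\epsilon\phi\,G(F\phi')\dd x$. By \eqref{eta},
\[
S_\eta=E-\eta G(\lambda E^p)+O(\eta^2d),\qquad U_\eta^b=U-\eta pG(\lambda E^{p-1}U)+O(\eta^2d).
\]
Equating the terms of order $\eta$ for the two triples gives
\begin{equation}\label{three}
(\alpha-1)\B(E^{\alpha-2}UU',E^p)+p\B(E^{\alpha-1}U',E^{p-1}U)+p\B(E^{\alpha-1}U,E^{p-1}U')=0.
\end{equation}
Since $|U|,|U'|\leq CE$, we may differentiate such expressions with respect to $E$ in the directions $U$ and $U'$. The choice $U=U'=E$ gives $\B(E^\alpha,E^p)=0$, and hence
\[
\alpha\B(E^{\alpha-1}U,E^p)+p\B(E^\alpha,E^{p-1}U)=0.
\]
Subtracting this from \eqref{three} with $U'=E$, we get $(p-1)\B(E^{\alpha-1}U,E^p)=0$. One more differentiation yields
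\[
(\alpha-1)\B(E^{\alpha-2}UU',E^p)+p\B(E^{\alpha-1}U,E^{p-1}U')=0.
\]
Add the same identity with $U$ and $U'$ exchanged, and subtract \eqref{three}. The result is
\begin{equation}\label{key}
\int_\dom\epsilon E^{\alpha-2}UU'\,G(FE^p)\dd x=0.
\end{equation}

Fix $x_0\in\dom$. By parts 1 and 3 of Lemma \ref{embedding}, there is a map $z=(z^{b_1},\dots,z^{b_l}):\dom\to\R^l$ which embeds a neighborhood of $x_0$, and for which $z(x)\to z(x_0)$ implies $x\to x_0$. Take $E=V(1+s\cdot z)$, with $s\in\R^l$ small. As $p$ is an integer,
\[
\epsilon V^\alpha G(FE^p)=\sum_{|I|\leq p}s^I\pi_I,\qquad\pi_0=\epsilon V^\alpha G(FV^p),
\]
where $I$ runs over multi-indices and the $\pi_I$ are bounded and smooth in $\dom$.

Let $\sigma=\alpha-2+p$, which is not an integer. For $y\in\R^l$ and $\kappa\neq0$, the operators $\kappa^{-1}\pr_{y_i}$ and $1-\kappa^{-1}y\cdot\nabla_y$ send $(1+s\cdot y)^\kappa$ to $s_i(1+s\cdot y)^{\kappa-1}$ and $(1+s\cdot y)^{\kappa-1}$, respectively. Composing $p$ of them, we obtain differential operators $D_I$, independent of $s$, such that
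\[
D_I(1+s\cdot y)^\sigma=s^I(1+s\cdot y)^{\alpha-2}.
\]
For a bounded $\varphi\in C^\infty(\dom)$, define a compactly supported distribution on $\R^l$ by
\[
\mathcal T_\varphi(\Phi)=\sum_{|I|\leq p}\int_\dom\varphi\,\pi_I\,(D_I\Phi)\circ z\dd x.
\]
If $\varphi=z^bz^{b'}$, then \eqref{key} says that $\mathcal T_\varphi$ annihilates $(1+s\cdot y)^\sigma$ for all small $s$. It therefore annihilates all polynomials, and so $\mathcal T_\varphi=0$.

In a small box around $z(x_0)$, choose coordinates $(x,y')$ in which $z$ is the map $x\mapsto(x,0)$. By the choice of $z$, no other part of $z(\dom)$ meets the box. For $\Phi$ supported in the box, integration by parts in $x$ gives
\[
\mathcal T_\varphi(\Phi)=\sum_{|I'|\leq p}\int(P_{I'}\varphi)(x)\,\pr_{y'}^{I'}\Phi(x,0)\dd x,
\]
where the $P_{I'}$ are differential operators with smooth coefficients, independent of $\varphi$. The normal derivatives of $\Phi$ can be prescribed freely. So each $P_{I'}$ annihilates all products $z^bz^{b'}$, and $P_{I'}=0$ by part 4 of Lemma \ref{embedding}.

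It follows that $\mathcal T_\varphi=0$ for every smooth $\varphi$ supported near $x_0$. Taking $\Phi=1$, we get $\int\varphi\pi_0\dd x=0$. Thus $G(FV^p)$ vanishes near $x_0$, and applying $L$ gives $F(x_0)=0$. This proves Theorem \ref{thm-one}.

\subsection{Proofs of Theorems \ref{thm-any} and \ref{thm-sharp}}

Suppose that $\fa_1$ and $\fa_2$ have the same data. In the setting of Theorem \ref{thm-any}, Lemma \ref{easy-filling} provides for each triple a step input which fills $\dom$ at time $t_0=T/2$. In the setting of part 1 of Theorem \ref{thm-sharp}, Proposition \ref{filling} does so at any $t_0$ between $\max(T_*(\fa_1),T_*(\fa_2))$ and $T$.

A step input $f_0=\vartheta g\in\F(\sig,M)$ lying above both of these fills $\dom$ for both triples, and $(1+s\beta)f_0\in\F(\sig,M)$ for small $s$. By Theorem \ref{thm-one} the triples are $\sig_0$-equivalent. If $q=m$, the function $\psi=(\gamma_2/\gamma_1)^{1/2}$ does not depend on $g$, and $g$ can be taken positive at any prescribed point of $\sig$. So the triples are $\sig$-equivalent.

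Conversely, let $q=m$ and assume \eqref{gauge}. If $v$ is the solution for $\fa_2$ with input $f$, then $\psi v$ is the solution for $\fa_1$ with the same input, since $\psi=1$ on $\sig$. Compute the flux \eqref{flux} of $\psi v$ with the extension $\psi\Phi$. It differs from the flux of $v$ by $\int_0^T\int_{\pr\dom}\gamma_1\psi\,\pr_\nu\psi\,f\varphi$, which is zero. So the data agree.

The bounds $T_*>0$ and $T_*<\infty$ were proved in section \ref{forward}. Finally, let $T<T_*(\fa_1)$, and let $B\subset\dom$ be a ball which is dry up to time $T$. For every input, $v_f$ and $\nabla v_f$ vanish in $(0,T)\times B$. If the coefficients are changed only in $B$, then $v_f$ is still a weak solution, hence the only one, and the integral \eqref{flux} is unchanged. This proves part 2 of Theorem \ref{thm-sharp}.

\end{document}
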